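\documentclass[pra,onecolumn,11pt,aps,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\ave}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}
\title{Quantum limit of tailored statistics from broadband states of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the photon statistics of bright broadband light can be tailored while its optical spectrum is held fixed. The phase-randomized Gaussian model of superluminescent diodes assigns to a spectrum a value of $g^{(2)}(0)$ between one and two. Here, we admit all stationary quantum states and all correlation orders $m$. For regular spectra with $\bar n$ photons in $N\ll\bar n$ modes, the attainable values of $g^{(m)}(0)$ fill a half-line starting at $1-\binom{m}{2}M/\bar n+o(N/\bar n)$. The effective mode number $M$ follows from the spectrum by a concave maximization. The limit holds however fast $N$ grows, and one mixture of phase-randomized squeezed states reaches it in all orders. We evaluate $M$ for flat and Gaussian spectra as well as for mixed light. For a flat spectrum, the largest suppression below the Poissonian level is asymptotically one half of what the standard bound allows.
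\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hanbury Brown and Twiss \cite{HBT} and Glauber \cite{Glauber}, it has been understood that the spectrum of a light beam does not fix its photon statistics. The equal-time correlations $g^{(m)}(0)$ carry additional information, and they set the rates of fast multiphoton absorption \cite{Mollow}. For spectra that are several THz wide, $g^{(2)}(0)$ became measurable with two-photon detectors \cite{Boitier}. With this technique, Blazek and Els\"a{\ss}er found that a quantum dot superluminescent diode (QD-SLD) can reach $g^{(2)}(0)=1.33$ without spectral narrowing \cite{Blazek}.

Hartmann \emph{et al.}\ \cite{Hartmann} described QD-SLD emission by a multimode phase-randomized Gaussian (PRAG) state. They predicted and observed that $g^{(2)}(0)$ can be tuned between the thermal and the Poissonian level, either by removing modes or by adding a laser line. Microscopic and stochastic models of the diode followed \cite{Friedrich,Hansmann}. Both tuning methods, however, alter the spectrum. This leaves open which statistics are compatible with a \emph{given} spectrum.

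Partial answers come from several fields. Amplitude squeezing is known to reduce $g^{(2)}(0)$ and two-photon absorption \cite{Stoler,Gea}, and the optimum among single-mode Gaussian states has been determined \cite{Lemonde}. The opposite task of maximizing multiphoton absorption is treated in Refs.~\cite{Tsang,Lindel}. The closest work concerns Bose gases, where the smallest interaction energy at given momentum occupations defines the reduced density matrix functional \cite{Benavides,Liebert,Wang}. Liebert and Schilling \cite{Liebert} evaluated it with Bogoliubov trial states, for nearly all particles in one mode and symmetric occupations around it. Such a condensate is also the setting of rigorous mean-field Bogoliubov theory \cite{Seiringer}. Broadband light has no dominant mode. Competing classical minima can be treated by Melin's inequality and the theory of quantum selection \cite{Melin,Doucot,Deleporte}, but these results refer to a fixed number of degrees of freedom. In a continuous beam, the number of modes diverges at fixed occupation per mode.

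In this contribution, we obtain the limit for bright light without assuming a dominant mode, a bounded mode number or a particular class of states. To our knowledge, it has not been determined before. Sec.~\ref{sec:field} specifies the problem and states the result. In Sec.~\ref{sec:upper} we construct states that reach the limit, and in Sec.~\ref{sec:lower} we prove that no state surpasses it. Sec.~\ref{sec:examples} evaluates it for flat bands and for the mixed and Gaussian spectra considered in Ref.~\cite{Hartmann}. We conclude in Sec.~\ref{sec:conc}. Two appendices supply auxiliary proofs.

\section{Broadband light with a prescribed spectrum}
\label{sec:field}

As in Ref.~\cite{Hartmann}, we consider one polarization, one transverse mode and $N$ longitudinal modes with frequencies $\omega_j=\omega_0+j\Delta\omega>0$. We use the photon flux amplitude
\begin{align}
\hat A(t)=\sum_{j=1}^N \hat a_j e^{-i\omega_j t},\qquad [\hat a_j,\hat a_l^\dagger]=\delta_{jl}.
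\end{align}
It is proportional to the electric field if the variation of $\sqrt{\omega_j}$ across the band is neglected. A spectrum is a list of occupations $n_j=\ave{\hat a_j^\dagger\hat a_j}$, and we write
\begin{align}
\bar n=\sum_{j=1}^N n_j,\qquad w_j=\frac{n_j}{\bar n},\qquad \nu=\frac{\bar n}{N}.
\end{align}
The brightness $\nu$ equals the photon flux divided by the bandwidth $N\Delta\omega/2\pi$. For instance, $1\,$mW at $1236\,$nm in a band of $30\,$THz corresponds to $\nu\approx200$.

For a stationary state and $m\ge2$, the equal-time correlations are
\begin{align}
g^{(m)}\equiv g^{(m)}(0)=\frac{\ave{\hat A^{\dagger m}\hat A^m}}{\bar n^m}.
\end{align}
We denote by $g^{(m)}_{\min}$ their infimum over all stationary states with the spectrum $(n_j)$. Every value above $g^{(m)}_{\min}$ is attained. Indeed, $g^{(m)}$ is linear under mixing of states with equal spectra, and it is unbounded, because thermal light with occupations $n_j/p$ that is present with probability $p$ gives $m!\,p^{1-m}$.

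Since $\hat A/\sqrt N$ annihilates a single mode with mean photon number $\nu$, the positivity of its number variance gives the standard bound
\begin{align}
\label{standard}
g^{(2)}\ge 1-\frac{N}{\bar n}.
\end{align}
It is insensitive to the shape of the spectrum.

\subsection{States with independent modes}

Suppose first that the state factorizes into groups of modes, where group $i$ carries a fraction $f_i$ of the photons. Stationarity implies $\ave{\hat A_i}=\ave{\hat A_i^2}=0$ for the field of each group. Expanding $\hat A=\sum_i\hat A_i$ and applying Eq.~\eqref{standard} to each group, we find
\begin{align}
\label{groups}
g^{(2)}=2+\sum_i f_i^2\bigl(g_i^{(2)}-2\bigr)\ge 2-\Bigl(1+\frac1\nu\Bigr)\max_i f_i .
\end{align}
For single Poissonian modes, the equality is the PRAG result $g^{(2)}=2-\sum_jw_j^2$ at negligible thermal occupation \cite{Hartmann}. The inequality shows that no other choice of independent modes brings bright broadband light appreciably below two. The value $1.33$ of Ref.~\cite{Blazek} already requires one correlated group with at least about two thirds of the photons. We must therefore admit arbitrary correlations between the modes.

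\subsection{Quantum limit for arbitrary states}

The result is expressed through the function
\begin{align}
\Gamma(s)=2\bigl(\sqrt{s(s+1)}-s\bigr)=1-\bigl(\sqrt{s+1}+\sqrt s\bigr)^{-2},
\end{align}
which is the fraction of vacuum noise removed by squeezing with $s$ photons per mode. It is increasing and concave, with $\Gamma(0)=0$, $\Gamma(s)\le2\sqrt s$ and $0<1-\Gamma(s)\le1/(4s)$.

Consider arrays $s_{jk}\ge0$, with $s_{jk}=0$ for $j$ outside the band. One may read $s_{jk}$ as the occupation of mode $j$ while the carrier of the beam sits in mode $k$. We define the effective mode number $M$ by
\begin{align}
\label{F}
F(s)&=\sum_{j,k=1}^N w_k\,\Gamma\bigl(\min\{s_{jk},s_{2k-j,k}\}\bigr),\\
\label{M}
M&=\max\Bigl\{F(s):\ \sum_k w_ks_{jk}\le n_j\ \text{ for all } j\Bigr\}.
\end{align}
This is a concave maximization under linear constraints. Jensen's inequality gives
\begin{align}
\label{Jensen}
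0\le M\le\sum_j\Gamma(n_j)<N.
\end{align}

We study sequences of spectra with $\nu\to\infty$, in which $N$ may stay bounded or grow at any rate. For $\delta,L>0$, let $n_j^+=\max\{n_l:|l-j|\le\delta N\}$ and
\begin{align}
\Omega=\frac1N\sum_{j=1}^N\bigl[\min\{L,n_j^+\}-\min\{L,n_j\}\bigr].
\end{align}
We call the sequence \emph{regular} if $\lim_{\delta\to0}\limsup_{\nu\to\infty}\Omega=0$ for every $L$. A spectrum made of $r$ monotone pieces has $\Omega\le2\delta rL$, so any sequence with a bounded number of peaks is regular. Arbitrarily sharp laser lines and band edges are allowed. Any sequence with $\min_jn_j\to\infty$ is regular as well, whatever its fine structure.

Our main result is the following. \emph{For every fixed $m\ge2$ and every regular sequence of spectra with $\nu\to\infty$,}
\begin{align}
\label{main}
g^{(m)}_{\min}=1-\binom m2\frac{M}{\bar n}+o\Bigl(\frac1\nu\Bigr).
\end{align}
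\emph{A single sequence of states reaches this value for all $m$.}

\subsection{Phase-space averages}

Averaging a state over the global phase changes neither $n_j$ nor $g^{(m)}$. Together with stationarity, we may thus assume invariance under
\begin{align}
\label{invariance}
\hat a_j\to e^{i(\phi+j\theta)}\hat a_j\qquad\text{for all }\phi,\theta .
\end{align}
We write $\E$ for averages over the Husimi density $Q(z)=\pi^{-N}\langle z|\hat\rho|z\rangle$, $z\in\mathbb C^N$, which give antinormally ordered moments. In particular, $\E\,z_j^*z_l=(n_j+1)\delta_{jl}$. The scaled field and its intensity are
\begin{align}
\xi(\theta)=\frac1{\sqrt{\bar n}}\sum_jz_je^{ij\theta},\qquad y=|\xi(0)|^2,\qquad \bar y=\E\,y=1+\frac1\nu .
\end{align}
With $[\hat A,\hat A^\dagger]=N$, the reordering formula \cite{Cahill} reads
\begin{align}
g^{(m)}=\E\,P(y),\qquad P(y)=\sum_{r=0}^m r!\binom mr^2\Bigl(-\frac1\nu\Bigr)^ry^{m-r}.
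\end{align}
We write $P(y)=P(\bar y)+P'(\bar y)(y-\bar y)+(y-\bar y)^2h_\nu(y)$ and obtain
\begin{align}
\label{gm}
g^{(m)}=1-\frac{m(m-1)}{\nu}+\E\bigl[(y-\bar y)^2h_\nu(y)\bigr]+O(\nu^{-2}),
\end{align}
where the remainder does not depend on the state. The polynomial $h_\nu$ has degree $m-2$. For $\nu\to\infty$, its coefficients tend to those of
\begin{align}
h(y)=\frac{y^m-1-m(y-1)}{(y-1)^2}=\sum_{r=0}^{m-2}(m-1-r)\,y^r,\qquad h(1)=\binom m2 .
\end{align}
For large $\nu$, it is therefore nondecreasing and at least $1/2$ on $y\ge0$.

\section{Tuning correlations via squeezed sidebands}
\label{sec:upper}

We first construct states that reach Eq.~\eqref{main}. The building block is the familiar carrier with pairwise squeezed sidebands \cite{Caves}. The construction works for every spectrum with $\nu\ge1$, regular or not.

\subsection{A carrier with squeezed sidebands}

Let $s$ be a maximizer of Eq.~\eqref{M}. In this section we put $L=\nu^{1/3}/2$ and $\epsilon=L/\nu\le1/2$, and define
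\begin{align}
s'_{jk}=(1-\epsilon)\min\{L,s_{jk},s_{2k-j,k}\}.
\end{align}
This array is symmetric under $j\to2k-j$. By the properties of $\Gamma$,
\begin{align}
\label{sprime}
\sum_kw_ks'_{jk}\le(1-\epsilon)n_j,\qquad
\sum_{j,k}w_k\Gamma(s'_{jk})\ge M-N\Bigl(\frac1{4L}+\epsilon\Bigr).
\end{align}
For given $k$, we prepare each pair of modes $(j,2k-j)$ in a two-mode squeezed vacuum with
\begin{align}
\ave{\hat a_j^\dagger\hat a_j}=s'_{jk},\qquad
\ave{\hat a_j\hat a_{2k-j}}=-\sqrt{s'_{jk}(s'_{jk}+1)} .
\end{align}
For $j=k$, this is a single-mode squeezed vacuum. Let
\begin{align}
X_k=\sum_js'_{jk}\le\epsilon\bar n,\qquad
C_k=\sum_j\sqrt{s'_{jk}(s'_{jk}+1)}\le N\sqrt{L(L+1)} .
\end{align}
We displace mode $k$ by $\alpha_k=\sqrt{\bar n-X_k}$ and randomize the global phase. This defines a state $\hat\rho_k$ with mean photon number $\bar n$. It is stationary, because $\omega_j+\omega_{2k-j}=2\omega_k$ makes the time evolution act as a global phase shift. In contrast to the PRAG state, only one phase is randomized, so the modes remain correlated.

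Wick's theorem, applied before the phase average, yields
\begin{align}
\label{Wick}
\ave{\hat A^{\dagger2}\hat A^2}_k
&=\alpha_k^4+4\alpha_k^2X_k-2\alpha_k^2C_k+2X_k^2+C_k^2\nonumber\\
&=\bar n^2-\bar n\sum_j\Gamma(s'_{jk})+2C_k^2-(C_k-X_k)^2 .
\end{align}

\subsection{Matching the spectrum}

The mixture $\hat\rho=\sum_kp_k\hat\rho_k$ has exactly the prescribed spectrum if
\begin{align}
\label{fixedpoint}
p_j=\frac{n_j-\sum_kp_ks'_{jk}}{\bar n-X_j}\qquad\text{for all }j.
\end{align}
By Eq.~\eqref{sprime}, the right-hand side maps the box $0\le p_j\le w_j/(1-\epsilon)$ continuously into itself. Brouwer's theorem provides a solution in this box. Multiplying Eq.~\eqref{fixedpoint} by $\bar n-X_j$ and summing over $j$ shows that $\sum_jp_j=1$.

With $x_+=\max\{x,0\}$, we then have $\sum_k(w_k-p_k)_+=\sum_k(p_k-w_k)_+\le\epsilon$. Replacing $w_k$ by $p_k$ in the second sum of Eq.~\eqref{sprime} therefore costs at most $\epsilon N$, and Eq.~\eqref{Wick} gives
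\begin{align}
\label{upper}
g^{(2)}\le1-\frac M{\bar n}+\frac1\nu\Bigl[\frac1{4L}+2\epsilon+\frac{2L(L+1)}\nu\Bigr]
\le1-\frac M{\bar n}+3\nu^{-4/3}.
\end{align}

\subsection{Higher order correlations}

In the state $\hat\rho_k$, up to the global phase, $\sqrt{\bar n}\,\xi(0)=\alpha_k+v$ with a centered Gaussian variable $v$. Its moments are $\E|v|^2=X_k+N\le N(L+1)$ and $\E(\Real v)^2=(X_k+N-C_k)/2\le N/2$. Hence
\begin{align}
y-\bar y=\frac{2\alpha_k\Real v+|v|^2-\E|v|^2}{\bar n}
\end{align}
satisfies $\E|y-\bar y|^r=O(\nu^{-r/2})$ for each $r$, uniformly in $k$. We may thus replace $h_\nu(y)$ by $h(1)$ in Eq.~\eqref{gm}, and find for the mixture
\begin{align}
g^{(m)}-1=\binom m2\bigl(g^{(2)}-1\bigr)+O(\nu^{-3/2}).
\end{align}
Together with Eq.~\eqref{upper}, this proves that $g^{(m)}_{\min}$ is at most the right-hand side of Eq.~\eqref{main}.

\section{Bounding correlations for arbitrary states}
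\label{sec:lower}

We now prove the converse. A quiet band-limited beam turns out to be locally monochromatic, so that a fluctuating carrier frequency can be defined. Conditioned on this carrier, an uncertainty relation ties the intensity noise to the occupation of the sidebands. These conditional occupations form an almost admissible array in Eq.~\eqref{M}.

Take any states belonging to a regular sequence of spectra. Since $M\ge0$, only states with $g^{(m)}\le1$ need to be considered. Eq.~\eqref{gm} and $h_\nu\ge1/2$ then imply
\begin{align}
\label{quiet}
\E(y-\bar y)^2=O(1/\nu).
\end{align}
We fix $0<\delta<1/2$ and $L>0$. Until the last step, the symbols $O$ and $o$ refer to $\nu\to\infty$ at fixed $m$, $\delta$ and $L$. They are uniform in all mode indices.

\subsection{Local carrier frequency}

For a continuous function $\varphi(x)$ on $[-1,1]$, let $\xi[\varphi]=\bar n^{-1/2}\sum_j\varphi(j/N)z_j$ be the filtered field at $\theta=0$. Using the projection $\Pi(v)=v/\max\{1,|v|\}$ onto the unit disc, we define the local phase factor and the local frequency by
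\begin{align}
u=\Pi(\xi[1]),\qquad \kappa=\Real\bigl(u^*\,\Pi(\xi[x])\bigr)\in[-1,1].
\end{align}
Both are Lipschitz functions of $z$ with constant $O(\nu^{-1/2})$, and $|u|^2=\min\{y,1\}\to1$ in mean. Appendix~\ref{app:carrier} shows that Eq.~\eqref{quiet} enforces
\begin{align}
\label{mono}
\E\bigl|\xi[\varphi]-\varphi(\kappa)u\bigr|&=o(1),\\
\label{law}
\E\,\varphi(\kappa)&=\sum_kw_k\varphi(k/N)+o(1).
\end{align}
Eq.~\eqref{mono} holds uniformly over any bounded family of functions with a common Lipschitz constant.

We choose finitely many Lipschitz functions $\varphi_c\ge0$, each supported in an interval of length $\delta^2$, with $\sum_c\varphi_c^2=1$ on $[-1,1]$. By Eq.~\eqref{law}, the weights $\chi_c=\varphi_c(\kappa)$ obey
\begin{align}
\label{cells}
\E\chi_c^2=W_c+o(1),\qquad W_c=\sum_kw_k\varphi_c(k/N)^2,\qquad |\nabla\chi_c|=O(\nu^{-1/2}).
\end{align}

\subsection{Sidebands and intensity noise}

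Let $d=\lfloor\delta N\rfloor$ and $D=2d+1\ge\delta N$. We call an integer $j$ \emph{inner} if $d<j\le N-d$, and \emph{faint} if in addition $n_j^+\le L$. For inner $j$, we introduce a sideband amplitude and the corresponding Wirtinger derivative,
\begin{align}
V_j=\frac1{\sqrt D}\sum_{|l-j|\le d}z_l,\qquad
\partial_j=\frac1{\sqrt D}\sum_{|l-j|\le d}\frac{\partial}{\partial z_l}.
\end{align}
They satisfy $\partial_jV_j=1$, $\partial_{j'}V_j^*=0$ and $\E|V_j|^2\le n_j^++1$.

Next, let $T$ be a smooth real function with $|T(x)|\le|x|$, $T(x)=x$ near zero and $T(x)=0$ for $|x|\ge\delta$. The truncated intensity fluctuation and its component near the beat frequency $q\in\mathbb Z$ are
\begin{align}
I(\theta)=T\bigl(|\xi(\theta)|^2-\bar y\bigr),\qquad
B_q=\sqrt{\frac{\bar n}{D}}\int_0^{2\pi}\frac{\text d\theta}{2\pi}\,K(\theta)e^{-iq\theta}I(\theta),
\end{align}
with $K(\theta)=\sum_{|p|\le d}e^{ip\theta}$. Note that $B_q^*=B_{-q}$. By the invariance \eqref{invariance}, different Fourier coefficients of $I$ are orthogonal under $\E$. Each of them enters $D$ of the $B_q$, so that
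\begin{align}
\label{Parseval}
\sum_q\E|B_q|^2=\bar n\,\E I(0)^2,\qquad \E|B_q|^2\le\frac{\bar n}D\,\E I(0)^2=O(1),
\end{align}
where the last step uses Eq.~\eqref{quiet}.

We have $\partial_j\xi(\theta)=K(\theta)e^{ij\theta}/\sqrt{\bar nD}$. Whenever $k+q$ is inner, it follows that
\begin{align}
\partial_{k+q}B_q=\beta_k\equiv\int_0^{2\pi}\frac{\text d\theta}{2\pi}\,\frac{K(\theta)^2}{D}\,e^{ik\theta}\,\xi^*(\theta)\,T'\bigl(|\xi(\theta)|^2-\bar y\bigr),
\end{align}
which does not depend on $q$. The Fej\'er kernel $K^2/D=\sum_p(1-|p|/D)_+e^{ip\theta}$ is nonnegative and has unit average. Replacing $T'$ by $1$ therefore changes $\beta_k$ in mean by at most $\E[\sqrt y\,|T'(y-\bar y)-1|]=o(1)$. After this replacement, the integral equals $\xi[\Lambda_k]^*$ with
\begin{align}
\Lambda_k(x)=\bigl(1-|Nx-k|/D\bigr)_+ .
\end{align}
These functions have Lipschitz constants of at most $1/\delta$, and Eq.~\eqref{mono} gives
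\begin{align}
\label{beta}
\E\bigl|\beta_k-\Lambda_k(\kappa)u^*\bigr|=o(1).
\end{align}

\subsection{Uncertainty relation for a pair of sidebands}

Quantum mechanics enters through the inequality
\begin{align}
\label{uncertainty}
\E\bigl[\chi^2|Y|^2\bigr]\ge2\Real\Bigl(\lambda^*\,\E\bigl[\chi\,\partial_j(\chi Y)\bigr]\Bigr)-|\lambda|^2\,\E\bigl[\chi^2+|\partial_j\chi|^2\bigr],
\end{align}
which is derived in Appendix~\ref{app:uncertainty}. It holds for every Husimi density, every $\lambda\in\mathbb C$, every bounded real Lipschitz function $\chi$ and every locally Lipschitz $Y$ with $\E[|Y|^2+|\nabla Y|^2]<\infty$.

We apply it to
\begin{align}
Y=a\,uB_q+b\,V_{k+q},\qquad |a|^2+|b|^2=1,
\end{align}
where $b=0$ unless $k+q$ is faint. Then $\E|Y|^2=O(1)$, and all terms in which a derivative acts on $u$, $u^*$ or $\chi_c$ are $O(\nu^{-1/2})$ in mean. By Eq.~\eqref{beta}, up to errors that are $o(1)$ in mean,
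\begin{align}
\partial_{k+q}Y&\simeq a\Lambda_k(\kappa)+b&&\text{if $k+q$ is inner},\\
\partial_{k-q}(u^2Y^*)&\simeq a^*\Lambda_k(\kappa)&&\text{if $k-q$ is inner}.
\end{align}
Let $c$ be an index with $\varphi_c(k/N)\ne0$. Wherever $\chi_c\ne0$, we have $|\kappa-k/N|\le\delta^2$ and thus $1-\delta\le\Lambda_k(\kappa)\le1$. We use Eq.~\eqref{uncertainty} once for $Y$ with $\lambda=a+b$, and once for $u^2Y^*$ with $\lambda=a^*$. With Eq.~\eqref{cells}, $|u|\le1$ and $2|\lambda||a|\le3$, this gives
\begin{align}
\label{cellbound}
\E\bigl[\chi_c^2|Y|^2\bigr]+3\delta W_c+o(1)\ge
\begin{cases}
W_c|a+b|^2&\text{if $k+q$ is inner},\\
W_c|a|^2&\text{if $k-q$ is inner}.
\end{cases}
\end{align}

To pass from the index $c$ to the modes, we multiply by $w_k\varphi_c(k/N)^2/W_c$ and sum over all $c$ with $W_c>0$. For fixed $c$, these coefficients add up to one when summed over $k$. Hence the weights
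\begin{align}
\Theta_k=\sum_{c:\,W_c>0}\frac{w_k\varphi_c(k/N)^2}{W_c}\,\chi_c^2
\end{align}
satisfy $\sum_k\Theta_k\le1$, and
\begin{align}
\label{modebound}
\E\bigl[\Theta_k|Y|^2\bigr]+\eta_k\ge
\begin{cases}
w_k|a+b|^2&\text{if $k+q$ is inner},\\
w_k|a|^2&\text{if $k-q$ is inner}.
\end{cases}
\end{align}
The errors $\eta_k\ge0$ are independent of $q$, $a$ and $b$. Because the number of indices $c$ is fixed, their sum obeys $\eta\equiv\sum_k\eta_k\le3\delta+o(1)$.

From now on, we omit all $k$ with $w_k=0$. We define the conditional noise and the conditional occupations as
\begin{align}
\label{conditional}
S_{kq}=\frac{\E[\Theta_k|uB_q|^2]+\eta_k}{w_k},\qquad
s_{jk}=\begin{cases}
\dfrac{\E[\Theta_k|V_j|^2]+\eta_k}{w_k}-1&\text{if $j$ is faint},\\[1.5ex]
L&\text{if $j$ is inner but not faint},\\
0&\text{otherwise}.
\end{cases}
\end{align}
Clearly, $S_{kq}=S_{k,-q}$. Eq.~\eqref{modebound} with $a=0$ shows that $s_{jk}\ge0$. With $b=0$, it shows that
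\begin{align}
\label{single}
S_{kq}\ge1\qquad\text{if $k+q$ or $k-q$ is inner}.
\end{align}
If both are inner, we claim that
\begin{align}
\label{pair}
S_{kq}\ge2-\Gamma\bigl(\min\{s_{k+q,k},s_{k-q,k}\}\bigr)-\frac1{4L}.
\end{align}
By symmetry, we may assume that $s=s_{k+q,k}$ is the smaller occupation. If $k+q$ is not faint, then $s=L$, and the claim follows from Eq.~\eqref{single}. If it is faint, the left-hand side of Eq.~\eqref{modebound}, divided by $w_k$, is a Hermitian form in $(a,b)$. Its diagonal entries are $S_{kq}$ and $1+s$, and we call its off-diagonal entry $R$. The two lines of Eq.~\eqref{modebound} state that
\begin{align}
\begin{pmatrix}S_{kq}-1&R-1\\R^*-1&s\end{pmatrix}\ge0,\qquad
\begin{pmatrix}S_{kq}-1&R\\R^*&1+s\end{pmatrix}\ge0 .
\end{align}
Both determinants are nonnegative, so that
\begin{align}
1\le|R-1|+|R|\le\sqrt{S_{kq}-1}\,\bigl(\sqrt s+\sqrt{1+s}\bigr).
\end{align}
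This is $S_{kq}\ge2-\Gamma(s)$ and proves Eq.~\eqref{pair}. For a true condensate, a trade-off of this kind between density noise and occupation goes back to Pitaevskii and Stringari \cite{Pitaevskii}.

\subsection{Summing over the spectrum}

For each $k$, there are at most $2N$ values of $q$ for which $k+q$ or $k-q$ is inner. We sum Eqs.~\eqref{single} and \eqref{pair} over these values, using the latter whenever it applies. The constants $1$ and $2$ on the right-hand sides add up to $2(N-2d)$. Averaging over $k$ with the weights $w_k$, and using $\sum_k\Theta_k\le1$ and Eq.~\eqref{Parseval}, we obtain
\begin{align}
\label{summed}
\bar n\,\E I(0)^2+2N\eta\ge2N(1-2\delta)-F(s)-\frac N{4L}.
\end{align}

It remains to compare $F(s)$ with $M$. In all three cases of Eq.~\eqref{conditional},
\begin{align}
\mu_j\equiv\sum_kw_ks_{jk}\le\min\{L,n_j^+\}+\eta ,
\end{align}
and therefore $\sum_j(\mu_j-n_j)_+\le N(\eta+\Omega)$. Whenever $\mu_j>n_j$, we multiply row $j$ of the array by $n_j/\mu_j$. The new array is admissible in Eq.~\eqref{M}. Its entries are lower by amounts $\Delta_{jk}\ge0$ with $\sum_kw_k\Delta_{jk}=(\mu_j-n_j)_+$. Each entry occurs in at most two terms of Eq.~\eqref{F}, and $\Gamma(s)-\Gamma(s-\Delta)\le\Gamma(\Delta)\le2\sqrt\Delta$. The Cauchy--Schwarz inequality gives
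\begin{align}
F(s)\le M+4\sum_{j,k}w_k\sqrt{\Delta_{jk}}\le M+4N\sqrt{\eta+\Omega}.
\end{align}
Eq.~\eqref{summed} thus becomes
\begin{align}
\nu\,\E I(0)^2\ge2-\frac MN-\mathcal R,\qquad
\mathcal R=4\delta+2\eta+\frac1{4L}+4\sqrt{\eta+\Omega}.
\end{align}
Since $I(0)$ vanishes for $y\le1-\delta$, we have $(y-\bar y)^2h_\nu(y)\ge h_\nu(1-\delta)I(0)^2$. We insert this into Eq.~\eqref{gm} and use $m(m-1)=2h(1)$ to find
\begin{align}
\nu\bigl(g^{(m)}-1\bigr)+\binom m2\frac MN\ge-2\bigl[h(1)-h(1-\delta)\bigr]-h(1)\mathcal R-o(1).
\end{align}
The left-hand side depends on neither $\delta$ nor $L$. We let first $\nu\to\infty$, then $\delta\to0$ and finally $L\to\infty$. By regularity, the right-hand side tends to zero. This completes the proof of Eq.~\eqref{main}.

\section{Evaluating the limit for broadband sources}
\label{sec:examples}

All spectra in this section are regular. We quote the results for $m=2$. In higher orders, the suppression is larger by the factor $\binom m2$.

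\subsection{Example of a bright band}

Let $n_j\ge n_*$ throughout the band, with $n_*\to\infty$. For a carrier $k$, the number of modes $j$ whose mirror image $2k-j$ also lies in the band is $N_k=N-|2k-N-1|$. Only these modes contribute to Eq.~\eqref{F}, so $M\le\sum_kw_kN_k$. The admissible choice $s_{jk}=n_*$ reaches this value up to the factor $\Gamma(n_*)\to1$. Hence
\begin{align}
\label{band}
g^{(2)}_{\min}=1-\frac1\nu\Bigl[1-\frac{2\sum_kw_k|\omega_k-\omega_{\text c}|}{N\Delta\omega}+o(1)\Bigr],
\end{align}
where $\omega_{\text c}$ is the center of the band. The mean absolute detuning thus measures how far the standard bound \eqref{standard} is from being attainable. For a flat spectrum with $N\to\infty$,
\begin{align}
\label{flat}
g^{(2)}_{\min}=1-\frac{1+o(1)}{2\nu},
\end{align}
which is half the suppression permitted by Eq.~\eqref{standard}.

\subsection{Example of mixed light}

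Suppose that a line in the central mode carries a fixed fraction $\zeta<1$ of the photons, and that the rest form a flat band with $N\to\infty$. For an independent laser and a PRAG state, this spectrum has $g^{(2)}\to2-\zeta^2$ \cite{Hartmann}. According to Eq.~\eqref{band}, the same spectrum admits every value above
\begin{align}
g^{(2)}_{\min}=1-\frac{1+\zeta+o(1)}{2\nu}.
\end{align}

Now let a line in an arbitrary mode $k$ dominate a regular spectrum, $w_k\to1$. The other carriers contribute at most $(1-w_k)N$ to $F$. For the carrier $k$, the constraint requires $s_{jk}\le n_j/w_k$, and concavity gives $w_k\Gamma(s/w_k)\le\Gamma(s)$. Conversely, the array with $s_{jk}=n_j$ for this carrier and zero for all others is admissible. Therefore,
\begin{align}
\label{line}
g^{(2)}_{\min}=1-\frac1{\bar n}\sum_j\Gamma\bigl(\min\{n_j,n_{2k-j}\}\bigr)+o\Bigl(\frac1\nu\Bigr),
\end{align}
with $n_j=0$ outside the band. Only the part of the background that is symmetric about the line helps to suppress correlations.

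For symmetric occupations, Eq.~\eqref{line} reduces to $1-\sum_j\Gamma(n_j)/\bar n$. This is the Bogoliubov functional of Ref.~\cite{Liebert} for a contact interaction. By Eq.~\eqref{Jensen}, it remains an asymptotic lower bound without a dominant line. Eq.~\eqref{flat} shows that it is then no longer sharp in general.

\subsection{Example of a Gaussian line shape}

Finally, let $n_j=n_0\exp[-(j-j_0)^2/2\sigma^2]$ with $n_0,\sigma\to\infty$. The occupation drops to one at the distance $J=\sigma\sqrt{2\ln n_0}$ from the center. We let the band extend to the distance $CJ$ on either side, with any fixed $C>1$. Then $\bar n=[1+o(1)]\sqrt{2\pi}\,\sigma n_0$.

For any small $\epsilon>0$, the occupations tend uniformly to zero for $|j-j_0|\ge(1+\epsilon)J$. Eq.~\eqref{Jensen} thus gives $M\le2(1+\epsilon)J+o(J)$. For $|j-j_0|\le(1-\epsilon)J$, they exceed some $n_*\to\infty$. We choose $s_{jk}=n_*$ for $|k-j_0|\le\epsilon J$ and $|j-k|\le(1-2\epsilon)J$, and $s_{jk}=0$ otherwise. The total weight of these carriers tends to one, so $M\ge2(1-2\epsilon)J-o(J)$. It follows that $M/2J\to1$ and
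\begin{align}
g^{(2)}_{\min}=1-\frac{2+o(1)}{n_0}\sqrt{\frac{\ln n_0}{\pi}} .
\end{align}
Unlike Eq.~\eqref{standard}, this value does not depend on the cutoff $C$. The relevant bandwidth is the range in which a mode holds more than one photon.

\section{Conclusion}
\label{sec:conc}

We have determined the range of equal-time intensity correlations that is compatible with a prescribed regular spectrum of bright light. Where the PRAG model describes $g^{(2)}(0)$ for one family of states, Eq.~\eqref{main} gives the boundary for all stationary states and in every order, including the exact coefficient of the leading quantum correction. Independent modes keep bright broadband light from falling appreciably below the thermal level. Correlated modes allow any value down to a sub-Poissonian limit, which is set by the effective mode number $M$. To this order, non-Gaussian resources offer no advantage over mixtures of Gaussian states.

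The result is asymptotic in the brightness. The construction has the explicit error bound \eqref{upper}, whereas the converse relies on compactness and provides no rate. The optimal states given here are mixtures over carrier frequencies, so their spectrum is an ensemble average, and we do not claim that a QD-SLD emits them. The limit for dim light with $\nu\lesssim1$ and the converse for irregular spectra remain open.

\appendix

\section{Local monochromaticity of quiet light}
\label{app:carrier}

To prove Eq.~\eqref{mono}, it suffices to show that every subsequence has a further subsequence along which it holds. For $\nu\ge1$, we have $\E|\xi[\varphi]|^2\le2\sup|\varphi|^2$. The joint distributions of the variables $\xi[x^r]$, $r=0,1,\dots$, are therefore tight. Along a subsequence, they converge in distribution to variables $c_r$ with $\E|c_r|^2\le2$. Since $\sum_r2^{-r}|c_r|$ has a finite mean,
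\begin{align}
Z(\tau)=\sum_{r=0}^\infty c_r\frac{(i\tau)^r}{r!}
\end{align}
is almost surely an entire function of exponential type.

For real $\tau$, we have $\xi(\tau/N)=\sum_r\xi[x^r](i\tau)^r/r!$, and the tails of this series are uniformly small in mean square. Hence $\xi(\tau/N)$ converges in distribution to $Z(\tau)$. By the invariance \eqref{invariance}, $|\xi(\tau/N)|^2$ is distributed like $y$, which tends to one by Eq.~\eqref{quiet}. Almost surely, then, $|Z(\tau)|=1$ for all rational and thus for all real $\tau$.

The identity $Z(\tau)Z(\tau^*)^*=1$ extends to the complex plane, so $Z$ has no zeros. By Hadamard's theorem, an entire function of exponential type without zeros is the exponential of a linear function. Thus $Z(\tau)=c_0e^{i\kappa_\infty\tau}$ with $|c_0|=1$ and real $\kappa_\infty$, that is,
\begin{align}
c_r=c_0\,\kappa_\infty^r .
\end{align}
The bound $\E\kappa_\infty^{2r}\le2$ for all $r$ implies $|\kappa_\infty|\le1$.

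The variables $u$ and $\kappa$ are continuous functions of $\xi[1]$ and $\xi[x]$. Jointly with the $\xi[x^r]$, they converge to $c_0$ and $\kappa_\infty$. For a polynomial $\varphi$, the difference $\xi[\varphi]-\varphi(\kappa)u$ therefore tends to zero in probability. It is bounded in mean square, so it also tends to zero in mean. Changing $\varphi$ by $\epsilon$ in the supremum norm changes the left-hand side of Eq.~\eqref{mono} by at most $(1+\sqrt2)\epsilon$. The Weierstrass theorem then extends the result to all continuous $\varphi$, and the Arzel\`a--Ascoli theorem gives the stated uniformity.

For Eq.~\eqref{law}, we start from
\begin{align}
\E\bigl[\xi[1]^*\xi[\varphi]\bigr]=\sum_k\frac{n_k+1}{\bar n}\,\varphi(k/N)=\sum_kw_k\varphi(k/N)+O(1/\nu).
\end{align}
As $|\xi[1]-u|\le|y-1|$ tends to zero in mean square, we may replace $\xi[1]$ by $u$. By Eq.~\eqref{mono}, the left-hand side then equals $\E[|u|^2\varphi(\kappa)]+o(1)=\E\,\varphi(\kappa)+o(1)$.

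\section{Localized uncertainty relation}
\label{app:uncertainty}

The argument combines the analyticity of coherent-state wave functions with a localization of the type used for Schr\"odinger operators \cite{Cycon}. Let $|\psi\rangle$ be a purification of $\hat\rho$. The function $\Psi(z)=\pi^{-N/2}\langle z|\psi\rangle$ takes values in the auxiliary Hilbert space, and its squared norm is $Q(z)$. It equals $e^{-|z|^2/2}$ times an entire function of $z^*$. On $L^2(\mathbb C^N)$, we consider
\begin{align}
\mathcal D=\partial_j+\tfrac12V_j^*,\qquad
\mathcal D^\dagger=-\bar\partial_j+\tfrac12V_j,\qquad
[\mathcal D,\mathcal D^\dagger]=1,
\end{align}
where $\bar\partial_j$ is defined like $\partial_j$ with $z_l^*$ in place of $z_l$. Then $\mathcal D\Psi=0$, and $\mathcal D(G\Psi)=(\partial_jG)\Psi$ for any locally Lipschitz function $G$.

If $\chi$ has compact support, integration by parts gives
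\begin{align}
\bigl\langle\mathcal D^\dagger(\chi\Psi),\chi Y\Psi\bigr\rangle&=\E\bigl[\chi\,\partial_j(\chi Y)\bigr],\\
\bigl\|\mathcal D^\dagger(\chi\Psi)\bigr\|^2=\|\chi\Psi\|^2+\|\mathcal D(\chi\Psi)\|^2&=\E\bigl[\chi^2+|\partial_j\chi|^2\bigr].
\end{align}
Expanding $\|\chi Y\Psi-\lambda\mathcal D^\dagger(\chi\Psi)\|^2\ge0$ yields Eq.~\eqref{uncertainty}. For a general bounded Lipschitz $\chi$, we multiply it by a smooth cutoff function of $|z|/r$ and let $r\to\infty$. All terms converge by dominated convergence.

\end{document}
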